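\documentclass[fleqn,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\def\A{\mathbf{A}}
\def\B{\mathbf{B}}
\def\D{\mathbf{D}}
\def\SM{\mathbf{S}}
\def\x{\mathbf{x}}
\def\rr{\mathbf{r}}
\def\kk{\mathbf{k}}
\def\one{\mathbf{1}}
\def\CC{\mathbb{C}}
\def\QQ{\mathbb{Q}}
\def\ZZ{\mathbb{Z}}
\def\KK{\mathbb{K}}
\def\FF{\mathbb{F}}
\def\LL{\mathcal{L}}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\im}{Im}

\title{The largest families of Liouville integrable\\ Lotka-Volterra systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We prove that a family of Liouville integrable homogeneous Lotka-Volterra systems, with antisymmetric $n\times n$ matrices of rank $2\rho>0$ and integrals expressible by quadratures, has at most $2n-\rho-2$ parameters. The bound is attained in every dimension and rank, and we determine all families that attain it. In dimension $2m\geq4$ and maximal rank there are at least $2\cdot3^{m-2}$ of them, of which $\lfloor(m+1)^2/4\rfloor$ were known. Each family has an integrable inhomogeneous version with two more parameters.
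\end{abstract}

\section{Introduction}
How many free parameters can an integrable system of a given form contain? We answer this question for a class of Lotka-Volterra (LV) systems
\begin{equation}\label{LV}
\dot x_i=x_i\Big(r_i+\sum_{j=1}^nA_{ij}x_j\Big),\qquad i=1,\ldots,n.
\end{equation}
Throughout, $\A$ is a constant antisymmetric matrix, real or complex, whose rank is denoted by $2\rho$. If $\rr=\A\kk$, then \eqref{LV} is Hamiltonian, with
\begin{equation}\label{PB}
\{x_i,x_j\}=A_{ij}x_ix_j,\qquad H=\sum_{i=1}^n(x_i+k_i\ln x_i).
\end{equation}
Our main concern is the homogeneous case, $\rr=\kk=0$.

The case $\rho=1$ is integrable and goes back to Volterra \cite{Vol}. For higher rank, the earlier work closest to ours is the following.
\begin{itemize}
\item Van der Kamp, McLaren and Quispel \cite{KMQ} used linear Darboux polynomials to construct $\lfloor(m+1)^2/4\rfloor$ integrable families in dimension $2m$, with nonsingular matrices and $3m-2$ parameters. These are the systems of type $[j,k,l]$. They also obtained odd-dimensional reductions and inhomogeneous subfamilies. They showed by an example that their list is incomplete, and raised the problem of intermediate rank.
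\item Evripidou, Kassotakis and Vanhaecke \cite{EKV} proved that cloning a species preserves integrability, using the Poisson map that sums the clones.
\item Paik and Griffin \cite{PG}, and Visomirski and Griffin \cite{VG1}, obtained integrable systems with entries $0,\pm1$ by embedding one directed graph in another. Further families of graphs are given in \cite{VG2}.
\end{itemize}
These results are constructions. They do not say whether larger families exist, or when a list is complete.

To ask such questions one must fix a class of integrals, because commuting integrals always exist near a generic point. We take a wide class. A meromorphic function on a domain in $\CC^n$ is \emph{Liouvillian} if it lies in a tower of fields of meromorphic functions
\begin{equation}\label{tower}
\CC(\x)=\KK_0\subset\KK_1\subset\cdots\subset\KK_s,\qquad \KK_{j+1}=\KK_j(\theta_j),
\end{equation}
where $\theta_j$ is algebraic over $\KK_j$, or all $\partial_i\theta_j$ lie in $\KK_j$, or all $\partial_i\theta_j/\theta_j$ lie in $\KK_j$, cf.\ \cite{Sin}. This includes products of powers of Darboux polynomials of any degree, all elementary functions, and functions obtained from these by quadratures.

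\begin{definition}\label{Dint}
A Hamiltonian system \eqref{LV} is \emph{Liouville integrable} if it has $n-\rho$ functionally independent Liouvillian integrals in involution.
\end{definition}

The differentials of such integrals span a maximal isotropic subspace, which necessarily contains the differentials of $H$ and of the $n-2\rho$ Casimirs. So this is the notion used in \cite{KMQ}, with the class of functions made explicit.

By a \emph{$d$-parameter family} we mean a connected $d$-dimensional analytic submanifold of the real, or complex, antisymmetric matrices. Thus only essential parameters are counted. We make no assumption on how the integrals depend on them.

\begin{theorem}\label{main}
Let $2\leq2\rho\leq n$, and consider homogeneous $n$-dimensional LV systems of rank $2\rho$.
\begin{enumerate}
\item[(i)] Every regular tree with $n$ leaves and $\rho$ nodes (Definition \ref{Dreg}) gives a family of Liouville integrable systems with $2n-\rho-2$ parameters. Such trees exist, and different trees give different families.
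\item[(ii)] No family of Liouville integrable systems has more than $2n-\rho-2$ parameters. A family with exactly this number is contained in one of the families in (i).
\item[(iii)] For $n=2\rho=2m$, the number $e_m$ of families in (i), up to relabelling of the variables, is determined by \eqref{GF}. For $m\geq2$ it satisfies $e_m\geq2\cdot3^{m-2}$.
\end{enumerate}
\end{theorem}

In particular, the number $3m-2$ reached in \cite{KMQ} is optimal for nonsingular matrices. However, the numbers of families $2,4,6,9,12,\ldots$ found there for $m=2,3,\ldots$ increase to $2,7,25,102,430,\ldots$, and these lists are complete. In dimension $2m-1$ and maximal rank, the optimal number of parameters is $3m-3$.\footnote{The abstract of \cite{KMQ} quotes $3m-2$ in odd dimension as well. Not all of these parameters remain essential after reduction, as one sees for $m=2$.}

Section \ref{Shom} contains the construction, which extends that of \cite{KMQ} by the idea of substitution found in \cite{EKV,PG,VG1}. In Section \ref{Snec} we derive arithmetic conditions that every integrable system satisfies. In Section \ref{Spar} we deduce the upper bound and the classification, without excluding resonant matrices. Inhomogeneous systems are treated in Section \ref{Sinh}. Section \ref{Sex} gives the enumeration and explicit examples, and Section \ref{Scon} concludes.

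\section{Homogeneous Liouville integrable LV systems}\label{Shom}
A \emph{tree} is a rooted tree with leaves $1,\ldots,n$, in which every other vertex $v$, called a \emph{node}, has $k_v\geq2$ children. We write trees with brackets. For example, $((12)34)$ has a root with three children, one of which is a node with two leaves. If there are $N$ nodes, then $\sum_v(k_v-1)=n-1$.

For a vertex $v$, let $I_v$ be the set of leaves below it, with $I_i=\{i\}$ for a leaf. Let $\one_v\in\CC^n$ be the indicator vector of $I_v$, and put
\[
P_v=\sum_{i\in I_v}x_i .
\]
The lowest node above two distinct leaves $i,j$ is denoted by $i\vee j$.

\subsection{Matrices of type $T$}
To each node $v$ of a tree $T$ attach an antisymmetric matrix $\B^v$ of rank at most 2, indexed by the children of $v$. Define $\A$ by
\begin{equation}\label{AT}
A_{ij}=B^v_{cc'},\quad\text{where $v=i\vee j$, and $c,c'$ are the children of $v$ with $i\in I_c$, $j\in I_{c'}$.}
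\end{equation}
We say that $\A$ is of \emph{type $T$}. The antisymmetric $k\times k$ matrices of rank at most 2 form an irreducible variety of dimension $2k-3$, smooth away from the origin. The entries of the $\B^v$ all occur in $\A$. Hence the matrices of type $T$ form an irreducible closed variety $V_T$, defined over $\QQ$, with
\begin{equation}\label{dim}
\dim V_T=\sum_v(2k_v-3)=2n-N-2 .
\end{equation}

Let $\delta(\A)$ be the transcendence degree over $\QQ$ of the field generated by the entries of $\A$. We call $\A\in V_T$ \emph{generic of type $T$} if $\delta(\A)=\dim V_T$. Such a matrix satisfies only those polynomial relations over $\QQ$ that hold on all of $V_T$. Consequently:
\begin{enumerate}
\item[(G1)] $A_{ij}\neq0$ for $i\neq j$;
\item[(G2)] for distinct $i,j,k$, we have $A_{ik}=A_{jk}$ if and only if $k\notin I_{i\vee j}$.
\end{enumerate}
Indeed, if $k\in I_{i\vee j}$, then $A_{ik}$ and $A_{jk}$ are different entries of one column of $\B^{i\vee j}$, or entries of matrices at different nodes. By (G2), the variety $V_T$ determines $T$.

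\begin{definition}\label{Dreg}
Every leaf is \emph{open}. A node is \emph{open} if it has at least three open children, and \emph{closed} otherwise. A tree is \emph{regular} if every node has at least two open children.
\end{definition}

\begin{proposition}\label{Prank}
Let $T$ have $N$ nodes. Every matrix of type $T$ has rank at most $2N$. Rank $2N$ occurs if and only if $T$ is regular.
\end{proposition}
\begin{proof}
Write $B^v_{cc'}=a^v_cb^v_{c'}-b^v_ca^v_{c'}$, and put $\mathbf a^v=\sum_ca^v_c\one_c$ and $\mathbf b^v=\sum_cb^v_c\one_c$. Then
\begin{equation}\label{sum}
\A=\sum_v\big(\mathbf a^v(\mathbf b^v)^\top-\mathbf b^v(\mathbf a^v)^\top\big)=\SM\mathbf J\SM^\top,
\end{equation}
where $\SM$ has the $2N$ columns $\mathbf a^v,\mathbf b^v$, and $\mathbf J$ is the standard symplectic matrix. So the rank is at most $2N$, with equality exactly when these columns are independent.

Take the $a^v_c,b^v_c$ in general position. We show by induction that the columns are independent if and only if $T$ is regular, and that in this case their span contains $(1,\ldots,1)$ if and only if the root $v$ is closed. This holds for a single leaf.

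For the inductive step we may assume that the subtrees at the children of $v$ are regular, since otherwise both conditions fail. The columns belonging to different subtrees have disjoint supports, so together they are independent. Modulo their span, the vectors $\one_c$ vanish for the closed children $c$ and are independent for the open ones. Let $p$ be the number of open children. Then $\mathbf a^v,\mathbf b^v$ become general vectors of $\CC^p$, and $\one_v$ becomes $(1,\ldots,1)\in\CC^p$. The two vectors are independent if and only if $p\geq2$. Their span then contains $(1,\ldots,1)$ if and only if $p=2$.
\end{proof}

\subsection{Commuting integrals}
For a node $v$ and $q\in\ker\B^v$ define, with products over the children of $v$,
\begin{equation}\label{G}
G_{v,q}=\prod_cP_c^{\,q_c}\quad\text{if $v$ is the root},\qquad
G_{v,q}=\prod_c\Big(\frac{P_c}{P_v}\Big)^{q_c}\quad\text{otherwise}.
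\end{equation}

\begin{proposition}\label{Pint}
Let $T$ have $N\geq1$ nodes, and let $\A$ be of type $T$ and rank $2N$. Then the homogeneous LV system is Liouville integrable. Its commuting integrals are $H$ and the $G_{v,q}$, where $q$ runs through a basis of $\ker\B^v$ for each node $v$.
\end{proposition}
\begin{proof}
By \eqref{sum}, each $\B^v$ has rank 2. So there are $1+\sum_v(k_v-2)=n-N$ functions, as required.

For children $c,c'$ of $v$, \eqref{AT} gives
\begin{equation}\label{PP}
\{P_c,P_{c'}\}=B^v_{cc'}P_cP_{c'} .
\end{equation}
Thus $\prod_cP_c^{q_c}$ commutes with every $P_c$, and hence with $P_v$. It follows that the $G_{v,q}$ with fixed $v$ commute with each other and with $P_v$. At the root, $P_v=H$.

Suppose $v$ is not the root, and let $j\notin I_v$. The entry $A_{ij}$ is the same for all $i\in I_v$. Therefore $\{\cdot,x_j\}$ acts on functions of $(x_i)_{i\in I_v}$ as a multiple of the Euler operator. It annihilates $G_{v,q}$, which is homogeneous of degree zero. So $G_{v,q}$ commutes with every function of $P_v$ and the $x_j$, $j\notin I_v$. This includes $H$, and $G_{w,q'}$ for every node $w\neq v$ that is not below $v$. Every pair of distinct nodes is covered in this way, so all the functions are in involution.

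To prove independence, take as coordinates the $P_c$ for the children of the root and, for every other node $v$, the point $p=(P_c/P_v)_c$ of the hyperplane $\sum_cp_c=1$. Functions attached to different nodes depend on disjoint sets of coordinates. At the root, the $G_{v,q}$ are independent Casimirs of \eqref{PP}, while $H$ is not a Casimir. At any other node, a nontrivial linear combination of the $d\ln G_{v,q}$ has the form $\sum_cq_c\,dp_c/p_c$ with $0\neq q\in\ker\B^v$. It vanishes on the hyperplane only if $q$ is proportional to $p$, and a general $p$ is not in $\ker\B^v$.
\end{proof}

Call a node whose children are two leaves a \emph{cherry}. The tree whose root carries $\rho-1$ cherries and $n-2\rho+2$ leaves is regular. Together with \eqref{dim}, (G2) and Propositions \ref{Prank} and \ref{Pint}, this proves Theorem \ref{main}(i).

\section{Necessary conditions for Liouville integrability}\label{Snec}
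In this section and the next, $\rr=0$. We first replace the integrals by an algebraic object, in the spirit of Singer \cite{Sin}. We then expand about a two-dimensional subsystem and use monodromy. Expansions of this kind were applied to Hamiltonians with exponential potentials by Kozlov and Treshchev \cite{KT} and by Combot \cite{Com}, and are related to the higher variational equations of \cite{MRS}. No result of these papers is needed below.

\subsection{Invariant isotropic subspaces}
Put $\nabla F=(x_i\partial_iF)_i$ and $\D=\operatorname{diag}(\x)$, and define
\[
\omega(\xi,\eta)=\xi^\top\A\eta,\qquad \LL\xi=\dot\xi-\D\A\xi .
\]
Direct calculation gives
\begin{equation}\label{ids}
\{F,G\}=\omega(\nabla F,\nabla G),\quad \nabla\dot F=\LL\nabla F,\quad
\tfrac{d}{dt}\omega(\xi,\eta)=\omega(\LL\xi,\eta)+\omega(\xi,\LL\eta).
\end{equation}
In particular $\LL\x=0$, since $\x=\nabla H$. Let $\KK\supset\CC(\x)$ be a field to which the time derivative extends. A \emph{polarisation over $\KK$} is an $\LL$-invariant subspace of $\KK^n$ that is isotropic for $\omega$ and has the maximal dimension $n-\rho$. A bar denotes algebraic closure. Recall that derivations extend uniquely to algebraic extensions.

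\begin{proposition}\label{Ppol}
If the system with matrix $\A$ is Liouville integrable, then $\A$ and each of its principal submatrices has a polarisation over the field of algebraic functions of the corresponding variables.
\end{proposition}
\begin{proof}
We use one observation twice. Let $\Lambda$ be a polarisation over a field of Laurent series $\FF((\tau))$. Suppose that $R=\FF[[\tau]]$ contains the $x_i$, and that the time derivative preserves $R$ and $\tau R$. The module $\Lambda\cap R^n$ is a direct summand of $R^n$ of rank $n-\rho$. Its reduction modulo $\tau$ is therefore an isotropic subspace of $\FF^n$ of dimension $n-\rho$, invariant under the reduction of $\LL$.

By \eqref{ids}, the gradients of the integrals span a polarisation over the top field of a tower \eqref{tower}. We claim that a polarisation over $\overline{\KK}_{j+1}$ yields one over $\overline{\KK}_j$. We may assume that $\theta=\theta_j$ is transcendental. The polarisation is defined over a finite extension of $\KK_j(\theta)$. By Puiseux's theorem, this extension embeds in $\overline{\KK}_j((\tau))$, with $\tau=\theta^{-1/e}$ for some $e$. Since $\dot\theta$ or $\dot\theta/\theta$ lies in $\KK_j$, we have $\dot\tau/\tau=-\dot\theta/(e\theta)\in R$. Termwise differentiation thus preserves $R$ and $\tau R$, and the claim follows. Descending the tower, we obtain a polarisation over $\overline{\CC(\x)}$.

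It remains to delete one index, say $n$. Let $\A'$ be the resulting matrix, of rank $2\rho'$, so that $\rho'\in\{\rho,\rho-1\}$. Apply the observation with $\FF=\overline{\CC(x_1,\ldots,x_{n-1})}$ and $\tau=x_n^{1/e}$, and call the reduced subspace $\Lambda_0$. The reduced operator preserves $W=\{\xi\in\FF^n:\xi_n=0\}$, on which it is the operator $\LL$ of $\A'$. Hence
\[
(\Lambda_0\cap W)+\ker\A'\subset W
\]
is invariant and isotropic. The first summand already has the required dimension $n-1-\rho'$, unless $\rho'=\rho-1$ and $\Lambda_0\not\subset W$, when it is one short. In that case $\ker\A'\not\subset\Lambda_0$. For otherwise $\ker\A'$ would be orthogonal to $W+\Lambda_0=\FF^n$, although $\dim\ker\A'=\dim\ker\A+1$. So the sum is a polarisation in every case.
\end{proof}

\subsection{Four-dimensional subsystems}
Write $\Pf(i,j,k,l)=A_{ij}A_{kl}-A_{ik}A_{jl}+A_{il}A_{jk}$. Given a pair $(i,j)$ with $A_{ij}\neq0$ and a third index $k$, put
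\[
\alpha_k=\frac{A_{kj}}{A_{ij}},\qquad\beta_k=\frac{A_{ik}}{A_{ij}} .
\]
We call $k$ \emph{resonant} for $(i,j)$ if one of $\alpha_k$, $\beta_k$, $1-\alpha_k-\beta_k$ is a positive integer.

\begin{definition}\label{Dadm}
The matrix $\A$ is \emph{admissible} if, for all distinct $i,j,k,l$ with $A_{ij}\neq0$ and $\Pf(i,j,k,l)\neq0$, either one of $k,l$ is resonant for $(i,j)$, or
\begin{equation}\label{cong}
\alpha_k-\alpha_l\in\ZZ\quad\text{and}\quad\beta_k-\beta_l\in\ZZ .
\end{equation}
\end{definition}

\begin{proposition}\label{Padm}
The matrix of a Liouville integrable homogeneous LV system is admissible.
\end{proposition}
\begin{proof}
By Proposition \ref{Ppol} we may take $n=4$ and $(i,j,k,l)=(1,2,3,4)$, with a polarisation $\Lambda$ over $\overline{\CC(\x)}$. Rescale time so that $A_{12}=1$, and put $\kappa=\Pf(1,2,3,4)\neq0$. For every $\xi$, the vector $w=\A\xi$ satisfies
\begin{equation}\label{w}
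w_3=\alpha_3w_1+\beta_3w_2+\kappa\xi_4,\qquad w_4=\alpha_4w_1+\beta_4w_2-\kappa\xi_3 .
\end{equation}

\smallskip\noindent\emph{Step 1: a Riccati equation.}
We may assume $\x\in\Lambda$. Otherwise we replace $\Lambda$ by the span of $\x$ and $\{\xi\in\Lambda:\omega(\x,\xi)=0\}$, which is a polarisation by \eqref{ids}. Since $(\A\x)_1=x_2+\beta_3x_3+\beta_4x_4\neq0$, the plane $\Lambda$ has a basis $\x,\xi$ with $w_1=0$. Isotropy means $\sum_ix_iw_i=0$, that is,
\begin{equation}\label{w2}
(x_2+\beta_3x_3+\beta_4x_4)\,w_2=\kappa(x_4\xi_3-x_3\xi_4).
\end{equation}
If $\xi_3=\xi_4=0$, then $w=0$ and so $\xi=0$, which is excluded.

Expand algebraic functions as Puiseux series in $\epsilon=x_4$, with coefficients algebraic in $x_1,x_2,x_3/x_4$. This is an expansion by degree of homogeneity in $(x_3,x_4)$, so it treats the indices 3 and 4 alike. Interchanging them if necessary and rescaling $\xi$, we may assume that $\xi_4=1$ and that $z=\xi_3$ has no terms of negative degree. By \eqref{w} and \eqref{w2},
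\[
w_2=O(\epsilon),\qquad w_3=\kappa+O(\epsilon),\qquad w_4=-\kappa z+O(\epsilon).
\]
Invariance of $\Lambda$ means that $\dot\xi-\D w=\mu\xi+\lambda\x$ for some $\mu,\lambda$. Multiplying by the first row of $\A$ gives
\[
-(x_2w_2+\beta_3x_3w_3+\beta_4x_4w_4)=\lambda(\A\x)_1,
\]
so $\lambda=O(\epsilon)$. The fourth component now gives $\mu=\kappa x_4z+O(\epsilon^2)$, and the third gives
\begin{equation}\label{ric}
\dot z=\kappa(x_3+x_4z^2)+O(\epsilon^2).
\end{equation}

\smallskip\noindent\emph{Step 2: the terms of degree zero and one.}
Put $h=x_1+x_2$. The time derivative is $X_0+X_1$, where $X_0=\{\cdot,h\}$ preserves the degree and $X_1=\{\cdot,x_3+x_4\}$ raises it by one. The terms $z_0,z_1$ of $z$ of degrees 0 and 1 are algebraic functions of $\x$. By \eqref{ric},
\begin{equation}\label{z01}
X_0z_0=0,\qquad X_0z_1+X_1z_0=\kappa(x_3+x_4z_0^2).
\end{equation}
Terms of fractional degree do not enter these equations. Let
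\[
s=\ln(x_3/x_4)-(\alpha_3-\alpha_4)\ln x_1-(\beta_3-\beta_4)\ln x_2 .
\]
From \eqref{w} we find $X_0s=0$ and $X_1s=\kappa(x_3+x_4)$. Also $X_1h=-X_0(x_3+x_4)$.

The functions $h,s$ are independent invariants of the two independent vector fields $X_0$ and $x_3\partial_3+x_4\partial_4$. Both fields annihilate $z_0$, so locally $z_0=\phi(h,s)$. The derivatives $\phi_h,\phi_s$ are integrals of $X_0$. They are algebraic in $\x$, because $dh$ and $ds$ are rational. Hence, by \eqref{z01}, the algebraic function $g=z_1-\phi_h\,(x_3+x_4)$ satisfies
\begin{equation}\label{coh}
X_0g=\lambda_3x_3+\lambda_4x_4,\qquad\lambda_3=\kappa(1-\phi_s),\quad\lambda_4=\kappa(\phi^2-\phi_s).
\end{equation}
The functions $\lambda_3,\lambda_4$ are integrals of $X_0$. They do not both vanish identically, since $\phi_s=1$ is incompatible with $\phi^2=1$.

\smallskip\noindent\emph{Step 3: monodromy.}
The orbit of $X_0$ through a general point is
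\[
x_1=hu,\quad x_2=h(1-u),\quad x_k=c_kf_k(u),\quad f_k=u^{\alpha_k}(1-u)^{\beta_k}\quad(k=3,4),
\]
with nonzero constants $h,c_3,c_4$. On it $X_0=hu(1-u)\,d/du$, so \eqref{coh} becomes
\begin{equation}\label{dg}
\frac{dg}{du}=\frac{\mu_3f_3+\mu_4f_4}{u(1-u)},
\end{equation}
with constants $\mu_3,\mu_4$ that are not both zero. Here $g$ is algebraic over the differential field $\FF=\CC(u,f_3,f_4)$. Replacing $g$ by the mean of its conjugates, we obtain a solution of \eqref{dg} in $\FF$. Analytic continuation along loops in $\CC\setminus\{0,1\}$ multiplies $f_3,f_4$ by constants. It therefore preserves $\FF$, and commutators of loops act trivially on $\FF$.

Suppose that \eqref{cong} fails. Then a loop $\sigma$ about 0 or 1 multiplies $f_3,f_4$ by different constants $\chi_3,\chi_4$. Write $\{3,4\}=\{k,l\}$ with $\mu_k\neq0$. The function
\[
\frac{\sigma g-\chi_lg}{(\chi_k-\chi_l)\mu_k}\in\FF
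\]
is a primitive of $u^{\alpha_k-1}(1-u)^{\beta_k-1}$. So the integral of the latter over the Pochhammer contour, which is a commutator, is zero. By \cite[\S12.43]{WW}, this integral is a nonzero multiple of
\[
\frac1{\Gamma(1-\alpha_k)\,\Gamma(1-\beta_k)\,\Gamma(\alpha_k+\beta_k)} .
\]
It vanishes precisely when $k$ is resonant.
\end{proof}

\section{The number of parameters}\label{Spar}
The remaining argument uses only admissibility, which passes to principal submatrices. Let $\A^{(l)}$ be the matrix obtained by deleting row and column $l$, and put
\[
d(l)=\delta(\A)-\delta(\A^{(l)}).
\]
As in the modular decomposition of graphs \cite{Gal}, a set $M$ of indices is a \emph{module} if $A_{ik}=A_{jk}$ for all $i,j\in M$ and $k\notin M$. This is the condition for $\sum_{i\in M}x_i$ to be a Darboux polynomial. The matrix is \emph{prime} if it has no module with $2\leq|M|\leq n-1$.

\subsection{Prime matrices}
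\begin{lemma}\label{Lprime}
Let $\A$ be admissible and prime, of rank at least 4, and suppose that $d(l)\geq2$ for some $l$. Then there is an index $i$ such that $d(i)\leq1$ and $\A^{(i)}$ has a zero off-diagonal entry.
\end{lemma}
\begin{proof}
Let $\FF\subset\CC$ be the algebraic closure of the field generated by the entries of $\A^{(l)}$. Put $a_i=A_{il}$ and
\[
Y=\{i\neq l:a_i\notin\FF\},\qquad Z=\{i\neq l:a_i\in\FF\}.
\]
Call a pair $\{i,j\}\subset Y$ \emph{free} if $a_i,a_j$ are algebraically independent over $\FF$. Algebraic dependence is an equivalence relation on $Y$, and it has at least two classes because $d(l)\geq2$. So the free pairs form a connected graph on $Y$.

We claim that for a free pair $\{i,j\}$ and $k\neq i,j,l$, one of the following holds:
\begin{enumerate}
\item[(a)] $\Pf(i,j,k,l)=a_iA_{jk}+a_jA_{ki}+a_kA_{ij}=0$;
\item[(b)] $a_k=A_{ki}=A_{kj}$;
\item[(c)] $a_k=a_i$ and $A_{kj}=A_{ij}$, or the same with $i,j$ interchanged.
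\end{enumerate}
Suppose (a) fails, and apply Definition \ref{Dadm} to the pair $(i,l)$. For $p=j,k$ we have $\alpha_p=a_p/a_i$ and $\beta_p=A_{ip}/a_i$. Since $a_i\notin\FF$, the numbers $\beta_j$, $\beta_k$, $\beta_k-\beta_j$ can be integers only if they vanish. Since the pair $\{i,j\}$ is free, $j$ is not resonant. So, for some integer $\nu$, one of the following holds:
\begin{enumerate}
\item[(1)] $a_k=\nu a_i$ with $\nu\geq1$;
\item[(2)] $a_k=A_{ki}+\nu a_i$ with $\nu\leq0$;
\item[(3)] $a_k=a_j+\nu a_i$ and $A_{ik}=A_{ij}$.
\end{enumerate}
The pair $(j,l)$ gives alternatives $(1')$, $(2')$, $(3')$, with $i,j$ interchanged. Now $1,a_i,a_j$ are linearly independent over $\FF$, so we can compare coefficients. If neither (3) nor $(3')$ holds, then (2) and $(2')$ hold with both integers zero, which is (b). If $(3')$ holds and (3) does not, then (1) holds with $\nu=1$, which gives (c). The opposite case is symmetric. If both hold, then $a_k=a_i+a_j$ and $A_{jk}=A_{ki}=-A_{ij}$, which implies (a). This proves the claim. We draw two consequences.

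First, let $k\in Z$. Then (c) is impossible, and (a) forces $A_{ki}=A_{kj}=a_kA_{ij}=0$. In both remaining cases $A_{ki}=A_{kj}$. By connectedness, $A_{ki}$ has the same value $c_k$ for all $i\in Y$. Moreover,
\begin{equation}\label{Zc}
c_k\neq a_k\quad\Longrightarrow\quad c_k=0,\ \text{ and $A_{ij}=0$ for every free pair $\{i,j\}$}.
\end{equation}

Second, let $i,k\in Y$ be distinct and in the same class, and let $j\in Y$ be in any other class. Then (b) is impossible. As $a_j$ is transcendental over $\FF(a_i,a_k)$, case (a) forces $A_{ik}=0$ and $a_kA_{ij}=a_iA_{kj}$. Taking (c) into account as well, we get
\begin{equation}\label{Yc}
a_i\neq a_k\ \Longrightarrow\ A_{ik}=0,\qquad\quad a_i=a_k\ \Longrightarrow\ A_{ij}=A_{kj}.
\end{equation}

These facts show that $\{k\in Y:a_k=a_i\}$ is a module for each $i\in Y$. Since $\A$ is prime, the $a_i$ with $i\in Y$ are distinct, and (c) never occurs. So (a) holds for every triple in $Y$ that contains a free pair. It holds for the other triples in $Y$ by \eqref{Yc}. Fixing $i\in Y$, we obtain $A_{jk}=(a_jA_{ik}-a_kA_{ij})/a_i$ for all $j,k\in Y$. Hence the submatrix on $Y\cup\{l\}$ has rank 2.

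It follows that $Z\neq\emptyset$. As $Y\cup\{l\}$ is not a module, some $k\in Z$ has $c_k\neq a_k$. By \eqref{Zc} and \eqref{Yc}, $c_k=0$ and $\A$ vanishes on $Y\times Y$. Take a free pair $\{i,j\}$. Apart from $a_i$, every nonzero entry of row $i$ also occurs in row $j$ of $\A^{(i)}$. So $d(i)\leq1$, and $A_{kj}=0$ is an off-diagonal entry of $\A^{(i)}$.
\end{proof}

\subsection{The upper bound and the case of equality}
\begin{proposition}\label{Pbound}
An admissible $n\times n$ matrix $\A$ of rank $2\rho$ satisfies
\begin{equation}\label{bound}
\delta(\A)+\rho\leq2n-2 .
\end{equation}
If equality holds, then $\A$ is generic of type $T$ for a tree $T$ with $\rho$ nodes.
\end{proposition}
\begin{proof}
We use induction on $n$. For $n=1$ the tree is a single leaf. Let $n\geq2$.

\smallskip\noindent\emph{Case 1: $\rho\leq1$.} For $\A=0$ the inequality is strict. If $\rho=1$, then $\A\in V_T$ for the tree with one node, and $\dim V_T=2n-3$. Both assertions follow.

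\smallskip\noindent\emph{Case 2: $\A$ has a module $M$ with $2\leq|M|\leq n-1$.} Let $\A'$ be the submatrix on $M$, and let $\A''$ be obtained by deleting all but one index of $M$. Their sizes satisfy $n',n''<n$ and $n'+n''=n+1$. The matrix $\A$ is the sum of $\A'$, extended by zeros, and $\A''$, with one row and column repeated. Hence
\[
\delta(\A)\leq\delta(\A')+\delta(\A''),\qquad\rho\leq\rho'+\rho'',
\]
and \eqref{bound} follows by induction. In the case of equality, $\rho=\rho'+\rho''$, and $\A',\A''$ are of types $T',T''$ with $\rho',\rho''$ nodes. Substitute $T'$ for the leaf of $T''$ that represents $M$. The resulting tree $T$ has $\rho$ nodes, $\A\in V_T$, and $\delta(\A)=\dim V_T$ by \eqref{dim}.

\smallskip\noindent\emph{Case 3: $\A$ is prime and $\rho\geq2$.} By Lemma \ref{Lprime}, some index $i$ has $d(i)\leq1$. Deleting it lowers each of $\delta$ and $\rho$ by at most one, so \eqref{bound} follows by induction.

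We show that equality is impossible. If it holds, then for every $i$ with $d(i)\leq1$ the induction hypothesis gives
\begin{equation}\label{eq}
d(i)=1,\quad\operatorname{rank}\A^{(i)}=2\rho-2,\quad\text{$\A^{(i)}$ is generic of a type with $\rho-1$ nodes}.
\end{equation}
By (G1) and Lemma \ref{Lprime}, no index has $d(l)\geq2$. So \eqref{eq} holds for all $i$. If $\A$ had a null vector with nonzero $i$th component, deleting $i$ would preserve the rank. Therefore $\A$ is nonsingular and $n=2\rho$.

Let $n=4$. By \eqref{eq}, the three upper entries of each $3\times3$ principal submatrix are algebraically independent. So no index is resonant for any pair, and \eqref{cong} holds for the pairs $(1,2)$ and $(1,3)$. This gives
\[
A_{14}\in A_{13}+\ZZ A_{12},\qquad A_{42}\in A_{32}+\ZZ A_{12},\qquad A_{43}\in A_{23}+\ZZ A_{13}.
\]
Thus $d(4)=0$, contradicting \eqref{eq}.

Let $n\geq6$. For $i\neq j$ put
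\[
M_{ij}=\{i,j\}\cup\{k:A_{ik}\neq A_{jk}\}.
\]
Given $k\in M_{ij}$ and $p\notin M_{ij}$, delete an index different from $i,j,k,p$. In the tree of the remaining matrix, (G2) shows that $k\in I_{i\vee j}$ and $p\notin I_{i\vee j}$. Hence $A_{kp}=A_{ip}$. So $M_{ij}$ is a module, and since $\A$ is prime it contains all indices. By (G2) again, $i\vee j$ is the root of the tree of $\A^{(n)}$ for all distinct $i,j<n$. That tree therefore has one node. Then $\rho=2$, contradicting $n\geq6$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
Near any point of a $d$-parameter family, some $d$ entries of $\A$ are local coordinates. The points where their values are algebraically independent over $\QQ$ are dense. At such a point, Propositions \ref{Padm} and \ref{Pbound} give
\[
d\leq\delta(\A)\leq2n-\rho-2 .
\]
If $d=2n-\rho-2$, then each such point lies in $V_T$ for a tree $T$ with $\rho$ nodes, and $T$ is regular by Proposition \ref{Prank}. There are finitely many such $V_T$ and they are closed, so they cover the family. A connected analytic manifold is not a finite union of proper analytic subsets. Hence one $V_T$ contains the whole family.
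\end{proof}

\section{Inhomogeneous Liouville integrable LV systems}\label{Sinh}
Every family of Theorem \ref{main}(i) admits a two-dimensional space of linear terms, with no restriction on its matrix.

\begin{proposition}\label{Pinh}
Let $\A$ be as in Proposition \ref{Pint}, and let $\B$ be the matrix at the root. Choose a vector $\gamma$ indexed by the children $c$ of the root, and put $r_i=(\B\gamma)_c$ for $i\in I_c$. Then \eqref{LV} is Hamiltonian and Liouville integrable. Its commuting integrals are the $G_{v,q}$ and
\[
K=\sum_c\big(P_c+\gamma_c\ln P_c\big).
\]
\end{proposition}
\begin{proof}
The vector $\rr$ is a combination of the two columns of $\SM$ in \eqref{sum} that belong to the root. Since $\A$ has rank $2N$, we have $\im\A=\im\SM$. So $\rr\in\im\A$, and the system has the form \eqref{PB}.

If $v$ is not the root, then $r_i$ is constant on $I_v$. Hence $\sum_ir_ix_i\partial_i$ annihilates the degree zero function $G_{v,q}$, which remains an integral. For the children of the root, \eqref{PP} gives $\dot P_c=\{P_c,K\}$. So $K$ and the functions $G_{v,q}$ at the root are integrals too. Involutivity and independence follow as in Proposition \ref{Pint}, because $K$ is a function of these $P_c$ and is not a Casimir of \eqref{PP}.
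\end{proof}

The pairs $(\A,\rr)$ depend on $2n-\rho$ parameters. For maximal rank this is $3m$ in dimension $2m$, and $3m-1$ in dimension $2m-1$. For comparison, the $2m$-dimensional inhomogeneous systems of type $[j,k,l]$ in \cite{KMQ} have $3m-1-j$ parameters.

\section{Enumeration and explicit examples}\label{Sex}
\subsection{The number of nonsingular families}
For a vertex $v$ of a regular tree, let $\nu(v)$ be the number of leaves minus twice the number of nodes in the subtree at $v$. Then $\nu=1$ at a leaf, and $\nu(v)=\sum_c\nu(c)-2$ at a node. By induction, $\nu\geq0$ everywhere and $\nu\geq1$ at open vertices. It follows that:
\begin{itemize}
\item a node has $\nu=0$ if and only if it has two open children with $\nu=1$, and all its other children have $\nu=0$;
\item a node is open with $\nu=1$ if and only if it has three open children with $\nu=1$, and all its other children have $\nu=0$.
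\end{itemize}
Let $E(z)=\sum_{m\geq1}e_mz^m$ count the unlabelled regular trees with $\nu=0$ at the root, by number of nodes. Let $F(z)$ count those whose root is open with $\nu=1$, including the single leaf. Counting multisets of children gives
\begin{equation}\label{GF}
\begin{split}
E(z)&=\frac z2\Big(F(z)^2+F(z^2)\Big)\prod_{m\geq1}(1-z^m)^{-e_m},\\
F(z)&=1+\frac z6\Big(F(z)^3+3F(z)F(z^2)+2F(z^3)\Big)\prod_{m\geq1}(1-z^m)^{-e_m}.
\end{split}
\end{equation}
These equations determine the coefficients recursively. One finds
\[
F=1+z+2z^2+7z^3+26z^4+105z^5+445z^6+\cdots
\]
and the values of $e_m$ in Table \ref{tab}.

\begin{table}[h]
\centering
\begin{tabular}{l|cccccc}
$m$&2&3&4&5&6&7\\\hline
families of type $[j,k,l]$&2&4&6&9&12&16\\
all families, $e_m$&2&7&25&102&430&1907\\\hline
\end{tabular}
\caption{\label{tab}Numbers of $(3m-2)$-parameter Liouville integrable families with nonsingular $2m\times2m$ matrices, up to relabelling.}
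\end{table}

From a tree $T$ counted by $e_m$, with $m\geq2$, we obtain three trees counted by $e_{m+1}$:
\begin{enumerate}
\item attach a cherry to the root of $T$;
\item take a new root whose children are $T$ and two leaves;
\item attach a leaf to the root of $T$, and take a new root whose children are this tree and one leaf.
\end{enumerate}
Each operation is injective. In the resulting trees the root has, respectively, a cherry as a child, exactly one closed child which is not a cherry, and no closed child. So the images are disjoint and $e_{m+1}\geq3e_m$. Since $e_2=2$, this proves Theorem \ref{main}(iii).

\subsection{The systems of type $[j,k,l]$}
Let $C_0$ be a leaf, and let $C_{k+1}$ be a node whose children are $C_k$ and two leaves. The even-dimensional system of type $[j,k,l]$ in \cite{KMQ} belongs to the tree whose root carries $j$ cherries, $C_k$ and $C_l$. The entries of the form $(b_ic_{i'}-b_{i'}c_i)/a$ in its matrix express that the matrix at the root has rank 2.

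The first and third ten-dimensional examples in \cite[Section 4.5]{KMQ}, which are not of type $[j,k,l]$, have 10 and 11 parameters. They lie in the families
\[
\big((1\,2\,3\,4)(5\,6\,7)(8\,9\,10)\big)\quad\text{and}\quad\big((1\,2\,3)(4\,5\,6)(7\,(8\,9)\,10)\big),
\]
which have 14 and 13 parameters.

\subsection{The nonsingular families with $n=6$}
The types $[2,0,0]$, $[1,1,0]$, $[0,1,1]$ and $[0,2,0]$ correspond to the trees
\[
((12)(34)56),\qquad((12)(345)6),\qquad((123)(456)),\qquad(((123)45)6).
\]
There are exactly three further 7-parameter families. We list two integrals of each, besides $H$, writing $P_{a,b}=x_a+\cdots+x_b$.
\begin{enumerate}
\item The tree $(((12)34)56)$ has matrix
\[
\A=\begin{pmatrix}
0&a_1&a_2&a_3&a_5&a_6\\
-a_1&0&a_2&a_3&a_5&a_6\\
-a_2&-a_2&0&a_4&a_5&a_6\\
-a_3&-a_3&-a_4&0&a_5&a_6\\
-a_5&-a_5&-a_5&-a_5&0&a_7\\
-a_6&-a_6&-a_6&-a_6&-a_7&0
\end{pmatrix}
\]
and commuting integrals
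\[
\frac{P_{1,2}^{a_4}\,x_4^{a_2}}{x_3^{a_3}P_{1,4}^{a_2-a_3+a_4}},\qquad\frac{P_{1,4}^{a_7}\,x_6^{a_5}}{x_5^{a_6}} .
\]
One may add any $\rr=(r_1,r_1,r_1,r_1,r_5,r_6)$ with $a_7r_1-a_6r_5+a_5r_6=0$.

\item The tree $(((123)4)56)$ has $(A_{12},A_{13},A_{23})=(a_1,a_2,a_3)$ and $A_{i4}=a_4$ for $i\leq3$. The last two rows and columns are as in item 1. The integrals are
\[
\frac{x_1^{a_3}x_3^{a_1}}{x_2^{a_2}P_{1,3}^{a_1-a_2+a_3}},\qquad\frac{P_{1,4}^{a_7}\,x_6^{a_5}}{x_5^{a_6}} .
\]

\item The tree $(((12)345)6)$ has $A_{12}=a_1$, $(A_{34},A_{35},A_{45})=(a_2,a_3,a_4)$, and $A_{i6}=a_5$ for $i\leq5$. The other entries are $A_{1j}=A_{2j}=b_j$ for $j=3,4,5$, subject to $a_4b_3-a_3b_4+a_2b_5=0$. For $a_2\neq0$ the integrals are
\[
\frac{x_3^{a_4}x_5^{a_2}}{x_4^{a_3}P_{1,5}^{a_2-a_3+a_4}},\qquad\frac{P_{1,2}^{a_2}\,x_4^{b_3}}{x_3^{b_4}P_{1,5}^{a_2+b_3-b_4}} .
\]
\end{enumerate}

\section{Concluding remarks}\label{Scon}
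Each additional degree of freedom costs an integrable family exactly one parameter. The optimal number falls from $2n-3$ in Volterra's rank 2 case to $3n/2-2$ for nonsingular matrices. Although we allowed arbitrary Liouvillian integrals, all the largest families are integrated by linear Darboux polynomials.

Theorem \ref{main} does not classify the smaller families, and these need not lie in the largest ones. For example,
\[
\A=\begin{pmatrix}0&b&a&a\\-b&0&a&a+b\\-a&-a&0&-b\\-a&-a-b&b&0\end{pmatrix}
\]
is nonsingular and prime for general $a,b$. Its system is integrable, because the function
\[
(x_1x_3+x_1x_4+x_2x_3)^{a+b}(x_2x_4)^{-a}
\]
commutes with both $x_1+x_2$ and $x_3+x_4$. For the pair $(2,4)$, condition \eqref{cong} holds with differences $\pm1$. So the resonant cases handled in Section \ref{Spar} do occur.

For inhomogeneous systems we have proved existence only. Whether $2n-\rho$ is the optimal number of parameters in that case is left open.

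\begin{thebibliography}{99}
\bibitem{Com} T. Combot, Rational integrability of trigonometric polynomial potentials on the flat torus, \emph{Regul. Chaotic Dyn.} 22 (2017), arXiv:1702.01432.
\bibitem{EKV} C. Evripidou, P. Kassotakis and P. Vanhaecke, Morphisms and automorphisms of skew-symmetric Lotka-Volterra systems, \emph{J. Phys. A} 55 (2022) 325201.
\bibitem{Gal} T. Gallai, Transitiv orientierbare Graphen, \emph{Acta Math. Acad. Sci. Hungar.} 18 (1967) 25--66.
\bibitem{KMQ} P.H. van der Kamp, D.I. McLaren and G.R.W. Quispel, Liouville integrable Lotka-Volterra systems, \emph{Open Commun. Nonlinear Math. Phys.}, Special Issue: Hietarinta (2026), ocnmp:18125, arXiv:2604.01743.
\bibitem{KT} V.V. Kozlov and D.V. Treshchev, Polynomial integrals of Hamiltonian systems with exponential interaction, \emph{Math. USSR Izv.} 34 (1990) 555--574.
\bibitem{MRS} J.J. Morales-Ruiz, J.-P. Ramis and C. Sim\'o, Integrability of Hamiltonian systems and differential Galois groups of higher variational equations, \emph{Ann. Sci. \'Ecole Norm. Sup.} 40 (2007) 845--884.
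\bibitem{PG} J. Paik and C. Griffin, Completely integrable replicator dynamics associated to competitive networks, \emph{Phys. Rev. E} 107 (2023) L052202.
\bibitem{Sin} M.F. Singer, Liouvillian first integrals of differential equations, \emph{Trans. Amer. Math. Soc.} 333 (1992) 673--688.
\bibitem{VG1} M. Visomirski and C. Griffin, Integrability of generalised skew-symmetric replicator equations via graph embeddings, \emph{J. Phys. A} 58 (2025) 015701.
\bibitem{VG2} M. Visomirski and C. Griffin, New families and operations on integrable graphs, arXiv:2608.12006 (2026).
\bibitem{Vol} V. Volterra, Principes de biologie math\'ematique, \emph{Acta Biotheor.} 3 (1937) 1--36.
\bibitem{WW} E.T. Whittaker and G.N. Watson, \emph{A Course of Modern Analysis}, 4th ed., Cambridge University Press, 1927.
\end{thebibliography}

\end{document}
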